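# Finite Sums of Translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected Lie group. When is a convolution operator on $G$ a norm limit of finite linear combinations of translations? For compact $G$ this was decided by Chou, Lau and Rosenblatt and by Chou. In this paper we decide it for all $G$. If the Lie algebra is perfect, then every convolution operator is such a limit, simultaneously in all unitary representations, and with translations drawn from one finitely generated subgroup. Otherwise no nonzero convolution operator on $L^2(G)$ is. We also show that the operators of an irreducible representation approximate the compact operators exactly when its restriction to the last term of the derived series is irreducible. These are precisely the representations whose vectors are determined, to any accuracy, by finitely many matrix elements.

## 1 Introduction: The approximation problem

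*A unitary representation generates two C\*-algebras, one from the group elements and one from their averages.* To fix notation, let $G$ be a second countable locally compact group with left Haar measure $dg$ and left regular representation $\lambda$. Representations of $G$ are unitary and strongly continuous, inner products are antilinear on the left, and a ***state*** of $G$ is a function $m(g)=(\xi,\pi(g)\xi)$ where $\pi$ is a representation and $\|\xi\|=1$. For a bounded measure $\mu$ we put $\pi(\mu)=\int\pi(g)\,d\mu(g)$. If $\Gamma$ is a subgroup of $G$, we write

$$A_\pi(\Gamma)=\overline{\operatorname{span}}\,\pi(\Gamma),\qquad C_\pi(G)=\overline{\pi(L^1(G))},\tag{1.1}$$

with closures in the operator norm. Thus $C_\lambda(G)$ is the reduced C\*-algebra of $G$, and $A_\lambda(G)$ is the algebra often denoted $C^*_\delta(G)$. The two algebras $A_\pi(G)$ and $C_\pi(G)$ have the same weak closure, but they need not meet.

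**(1.2) Example (the line).** For $G=\mathbf R$ the Fourier transform turns $A_\lambda(G)$ into the almost periodic functions, and $C_\lambda(G)$ into the functions that vanish at infinity. Their intersection is zero, because on any finite set of points $x$ the character $e^{itx}$ comes back close to $1$ for arbitrarily large $t$. The Schrödinger representation of the Heisenberg group is similar. There $C_\pi(G)$ is the algebra of compact operators, while $A_\pi(G)$ is simple [Sla72] and so contains none of them but zero.

We shall be interested in the opposite behavior, in the following strong form.

**(1.3) Definition.** Put $\|\mu\|_*=\sup_\pi\|\pi(\mu)\|$, the supremum being over all representations of $G$. We call $\mu$ ***$\Gamma$-approximable*** if it is a limit, for this norm, of measures with finite support in $\Gamma$.

The $\Gamma$-approximable measures form a convolution algebra. If it contains $L^1(G)$, then $C_\pi(G)\subset A_\pi(\Gamma)$ for every $\pi$. The ***approximation problem*** is to decide

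$$\begin{gathered}\textit{for which groups the convolution operators, and for which irreducible}\\ \textit{representations the compact operators, are norm limits of finite sums of translations.}\end{gathered}\tag{1.4}$$

Chou, Lau and Rosenblatt [CLR85] took up this question for compact groups and related it to the existence of a spectral gap. For a compact Lie group, the projection onto the constants lies in $A_\lambda(G)$ exactly when $G$ is semisimple [Cho90]; the case of $\mathrm{SU}(2)$ rests on Drinfeld's theorem [Dri84].

For noncompact groups, Bédos [Béd94] characterized amenability in terms of $A_\lambda(G)$, and Bekka and Valette [BV93] showed that the dual of a connected Lie group is dense in that of the underlying discrete group only in the solvable case. The closest results we know are those of Boutonnet, Ioana and Salehi Golsefidy [BIS17]. In a simple Lie group they find finitely supported measures that contract, modulo a finite-dimensional space, the functions supported in a given bounded subset of $G$ or $G/H$. Boutonnet and Ioana [BI20] treat almost invariant vectors in the regular representation of Euclid's group. To our knowledge (1.4) itself has not been answered for noncompact groups, even for $\mathrm{SL}(2,\mathbf R)$. We answer it here for all connected Lie groups:

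- In §2 we show, for any $G$ and any countable dense subgroup $\Gamma$, that $L^1(G)$ is $\Gamma$-approximable if and only if $\Gamma$ has local spectral gap in the sense of [BIS17]. So a property of functions on one bounded set controls operator norms in all representations.
- In §3 we prove that a connected Lie group with perfect Lie algebra has a finitely generated subgroup $\Gamma$ for which $L^1(G)$ is $\Gamma$-approximable. The unitary dual of $G$ then embeds homeomorphically in that of $\Gamma$.
- In §4 we prove that $C_\lambda(G)\cap A_\lambda(G)=0$ for every other connected Lie group. The perfect groups are also those on which pointwise convergence of nets of states implies uniform convergence on compact sets.
- In §5 we prove, for irreducible $\pi$, that $A_\pi(G)$ contains the compact operators if and only if $\pi$ remains irreducible on the last term of the derived series.
- In §6 we apply this to Gaussian unitaries and to Euclid's group.

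The Appendix states the published results on which we rely. The main one is the local spectral gap theorem of [BIS17], which we need for §§3–5 only in dimension three.

## 2 Spectral gap is approximation

We begin with two observations in which $\Gamma$ need not be countable.

**(2.1) Proposition (all or nothing).** *Let $\Gamma$ be a dense subgroup of $G$.*

(a) *If one nonzero $f\in L^1(G)$ is $\Gamma$-approximable, then all are.*

(b) *The intersection $C_\lambda(G)\cap A_\lambda(\Gamma)$ is either $0$ or $C_\lambda(G)$.*

*Proof.* (a): The $\Gamma$-approximable functions form a closed subspace $E$ of $L^1(G)$. It is stable under left translation by $\Gamma$, hence by $G$. By (A.1) it is also stable under multiplication by matrix coefficients.

Suppose that $w\in L^\infty(G)$ annihilates $E$, and let $f'$ be a left translate of $f$. Then $\int wf'u\,dg=0$ for every coefficient $u$ of $\lambda$. So $\lambda(wf')=0$, and $wf'=0$ almost everywhere. Integrating over all translates, we get

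$$0=\iint|w(x)|\,|f(g^{-1}x)|\,dx\,dg=\int|w(x)|\,dx\cdot\int|f(g^{-1})|\,dg.$$

The last factor lies in $(0,\infty]$, so $w=0$. Therefore $E=L^1(G)$.

(b): Call the intersection $J$. It is stable under left and right multiplication by $\lambda(\Gamma)$. For $T\in C_\lambda(G)$ the maps $g\mapsto\lambda(g)T$ and $g\mapsto T\lambda(g)$ are norm continuous. Hence $J$ is stable under $\lambda(G)$ and, by integration, is an ideal of $C_\lambda(G)$. The maps $M_u$ of (A.1) preserve both algebras, so they preserve $J$.

If $J$ is proper, let $\rho$ be a nonzero nondegenerate representation of $C_\lambda(G)$ that vanishes on $J$, and regard it as a representation of $G$. Then $\rho\otimes\lambda$ is a multiple of $\lambda$. For $u=(\alpha,\lambda(\cdot)\beta)$ and $T\in C_\lambda(G)$ we have

$$(1\otimes\alpha)^*(\rho\otimes\lambda)(T)(1\otimes\beta)=\rho(M_uT),$$

first on $\lambda(L^1(G))$ and then by continuity. If $T\in J$, the right side is zero for all $\alpha,\beta$. So $(\rho\otimes\lambda)(T)=0$, whence $T=0$. ∎

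**(2.2) Proposition.** *Suppose that $C_\pi(G)\subset A_\pi(\Gamma)$, and let $m_i$ and $m$ be states given by unit vectors of $\pi$. If the net $m_i$ converges to $m$ pointwise on $\Gamma$, then it converges uniformly on compact subsets of $G$.*

*Proof.* The corresponding vector functionals have norm one and converge on $\operatorname{span}\pi(\Gamma)$. So they converge on its closure, which contains $\pi(L^1(G))$. Thus $m_i\to m$ weak\* in $L^\infty(G)$, and Raikov's theorem (A.2) applies. ∎

**(2.3) Definition ([BIS17]).** A countable dense subgroup $\Gamma$ of $G$ has ***local spectral gap*** if there are a nonempty, relatively compact open set $B\subset G$, a nonempty finite set $S\subset\Gamma$ and a constant $\kappa$ such that

$$\|1_BF\|\leqslant\kappa\sum_{g\in S}\|1_B(\lambda(g)F-F)\|\qquad\text{whenever } F\in L^2(G),\ \int_BF=0.\tag{2.4}$$

**(2.5) Theorem.** *For a countable dense subgroup $\Gamma$ of $G$, the following are equivalent:*

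(a) *$\Gamma$ has local spectral gap.*

(b) *Every $f\in L^1(G)$ is $\Gamma$-approximable.*

(c) *$C_\lambda(G)\cap A_\lambda(\Gamma)\neq0$.*

(d) *On the set of states of $G$, pointwise convergence on $\Gamma$ implies uniform convergence on compact sets.*

*Proof.* (a) ⇒ (b): Let $\mathcal A$ be the algebra of finite sums $\sum w_\gamma\lambda(\gamma)$, where $\gamma\in\Gamma$ and $w_\gamma\in L^\infty(G)$ acts by multiplication. With $B$ and $S$ as in (2.4), put

$$D=B\cup\bigcup_{g\in S}g^{-1}B,\qquad L=\sum_{g\in S}(\lambda(g)-1)^*1_B(\lambda(g)-1)\in\mathcal A.$$

The operator $L$ is positive, of norm at most $4|S|$. It vanishes on $L^2(D)^\perp$ and on the function $1_D$.

Given $F\in L^2(D)$, let $c$ be its mean over $B$ and put $F_0=F-c1_D$. Then $F_0$ satisfies (2.4), and replacing $F$ by $F_0$ does not change the right side of that inequality. Moreover, for $g\in S$,

$$\|1_{g^{-1}B}F_0\|=\|1_B\lambda(g)F_0\|\leqslant\|1_BF_0\|+\|1_B(\lambda(g)F-F)\|.$$

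Hence $\|F_0\|^2\leqslant\kappa'(F,LF)$ for a constant $\kappa'$. If $F\perp1_D$ then $\|F\|\leqslant\|F_0\|$, so $L\geqslant1/\kappa'$ on the orthogonal complement of $1_D$ in $L^2(D)$. It follows that

$$T_n:=\Bigl(1_D-\frac{L}{4|S|}\Bigr)^n\in\mathcal A\quad\text{converges in norm to } p,\tag{2.6}$$

where $p$ is the projection onto the line spanned by $\varphi=1_D/\|1_D\|$.

We now carry (2.6) over to an arbitrary representation $\pi$ on $\mathcal H$, by the device familiar from Fell's absorption principle and from transference [CW77]. Define an isometry $V:\mathcal H\to L^2(G)\otimes\mathcal H$ by $(V\xi)(h)=\varphi(h)\pi(h)^{-1}\xi$. Since $(\pi(h)^{-1}\xi,\pi(\gamma^{-1}h)^{-1}\eta)=(\xi,\pi(\gamma)\eta)$, we have

$$V^*(w\lambda(\gamma)\otimes1)V=(\varphi,w\lambda(\gamma)\varphi)\,\pi(\gamma).\tag{2.7}$$

The scalar here does not depend on $\pi$. So there are measures $\mu_n$ with finite support in $\Gamma$ such that $V^*(T_n\otimes1)V=\pi(\mu_n)$ for all $\pi$.

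On the other hand, let $\nu=\varphi^2dh$ and let $\check\nu$ be its image under inversion. Then $(p\otimes1)V\xi=\varphi\otimes\pi(\nu)^*\xi$, so $V^*(p\otimes1)V=\pi(\nu*\check\nu)$. Therefore

$$\|\mu_n-\nu*\check\nu\|_*\leqslant\|T_n-p\|\longrightarrow0.$$

As $\nu*\check\nu$ is an absolutely continuous probability measure, (2.1a) gives (b).

That (b) implies (c) is clear. That (b) implies (d) follows from (2.2), applied to a direct sum of representations affording the states in question. Next, each of (c) and (d) implies the following statement, the former by (2.1b) and (2.2):

$$\text{(d) holds for states given by unit vectors of }\lambda.\tag{2.8}$$

It remains to deduce (a) from (2.8). By (A.3b) it suffices to show that $\Gamma$ acts strongly ergodically. Fix a strictly positive unit vector $\xi\in L^2(G)$ and put $\mu_0=\xi^2dh$. Let $X_n$ be measurable sets with $\mu_0(X_n\triangle\gamma X_n)\to0$ for all $\gamma\in\Gamma$. If $m$ and $m_n$ are the states given by $\xi$ and $(1-2\cdot1_{X_n})\xi$, then

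$$m(g)-m_n(g)=2\int_{X_n\triangle gX_n}\xi(h)\,\xi(g^{-1}h)\,dh.$$

The measure in this integral is finite and equivalent to $\mu_0$. So $m_n(g)\to m(g)$ if and only if $\mu_0(X_n\triangle gX_n)\to0$. This holds on $\Gamma$, hence on all of $G$ by (2.8).

Integrating over $g$, we find that the set of pairs $(g,h)$ for which exactly one of $h$ and $g^{-1}h$ lies in $X_n$ has $\mu_0\otimes\mu_0$-measure tending to zero. The bijection $(g,h)\mapsto(g^{-1}h,h)$ preserves the class of this measure. Thus $2\mu_0(X_n)(1-\mu_0(X_n))\to0$, as required. ∎

**(2.9) Remarks.** (a) By (A.3a), the Theorem applies to every dense subgroup of $\mathrm{SL}(n,\mathbf R)$ whose elements have algebraic entries.

(b) For amenable $G$, Boutonnet and Ioana [BI20] derive local spectral gap from the case of (2.5d) in which coefficients of $\lambda$ converge to the constant $1$. Their argument, which builds on Margulis's [Mar82], is the precursor of our last implication. Allowing an arbitrary limit state is what removes the amenability hypothesis.

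## 3 Perfect groups

From now on $G$ is a connected Lie group with Lie algebra $\mathfrak g$. We call it ***perfect*** if $\mathfrak g=[\mathfrak g,\mathfrak g]$. No assumption is made on its center, its radical or its structure constants.

**(3.1) Theorem.** *A perfect group $G$ has a finitely generated dense subgroup $\Gamma$ such that every $f\in L^1(G)$ is $\Gamma$-approximable.*

*Proof.* First let $S$ be one of the two simply connected simple groups of dimension three. We choose a subgroup $\Lambda\subset S$ as follows.

- If $S$ covers $\mathrm{SL}(2,\mathbf R)$, let $E,F$ be the standard nilpotent elements of its Lie algebra. Let $\Lambda$ be generated by $\exp(aE)$ and $\exp(aF)$ for $a=1,\sqrt2$.
- If $S=\mathrm{SU}(2)$, let $\Lambda$ be generated by lifts of the rotations through $\arccos\frac35$ about two coordinate axes. (This angle is not a rational multiple of $\pi$.)

In either case the closure of $\Lambda$ contains two one-parameter groups that generate $S$, and $\operatorname{Ad}(\Lambda)$ has algebraic entries in the standard basis. So (A.3a) and (2.5) show that $L^1(S)$ is $\Lambda$-approximable.

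Next we claim that $\mathfrak g$ is spanned by its three-dimensional simple subalgebras. Their span $\mathfrak h$ is invariant under $\operatorname{Ad}(G)$, so it is an ideal. If $\mathfrak g/\mathfrak h$ were nonzero then, being perfect, it would have a nonzero Levi factor. It would therefore contain a copy of $\mathfrak{sl}(2,\mathbf R)$ or $\mathfrak{su}(2)$. By Levi's theorem this copy would lift to a subalgebra of $\mathfrak g$, not contained in $\mathfrak h$. This contradiction proves the claim.

Choose finitely many such subalgebras spanning $\mathfrak g$, and integrate their inclusions to homomorphisms $\iota_j:S_j\to G$, $1\leqslant j\leqslant n$, with $S_j$ simply connected. Let $\Lambda_j\subset S_j$ be as above, and let $\Gamma$ be generated by the $\iota_j(\Lambda_j)$. It is finitely generated, and it is dense because its closure contains every $\iota_j(S_j)$.

Every representation of $G$ pulls back to one of $S_j$. So the push-forward $\iota_{j*}$ does not increase the norm $\|\cdot\|_*$, and $\iota_{j*}\nu$ is $\Gamma$-approximable for each $\nu\in L^1(S_j)$.

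Finally, the map

$$(s_1,\dots,s_n)\longmapsto\iota_1(s_1)\cdots\iota_n(s_n)$$

has surjective differential at the identity. It is therefore a submersion on a product $U_1\times\dots\times U_n$ of neighborhoods of the identity. Let $\nu_j$ be an absolutely continuous probability measure carried by $U_j$. The convolution $\iota_{1*}\nu_1*\dots*\iota_{n*}\nu_n$ is $\Gamma$-approximable. It is also the image of $\nu_1\otimes\dots\otimes\nu_n$ under a submersion, so it is an absolutely continuous probability measure. We conclude by (2.1a). ∎

Recall that $\pi$ is ***weakly contained*** in $\sigma$ if $\|\pi(f)\|\leqslant\|\sigma(f)\|$ for all $f\in L^1(G)$. For a discrete group it suffices to test finitely supported $f$.

**(3.2) Corollary.** *Let $G$ and $\Gamma$ be as in (3.1), and give $\Gamma$ the discrete topology. Then $\pi$ is weakly contained in $\sigma$ if and only if $\pi_{|\Gamma}$ is weakly contained in $\sigma_{|\Gamma}$. Restriction is a homeomorphism of $\hat G$ onto a subspace of $\hat\Gamma$.*

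*Proof.* If $\|\pi(\mu)\|\leqslant\|\sigma(\mu)\|$ for all $\mu$ with finite support in $\Gamma$, then the inequality passes to $\|\cdot\|_*$-limits, hence to $L^1(G)$. Conversely, suppose that it holds on $L^1(G)$, and let $f_i$ be an approximate identity of probability densities. Then $\|\pi(\mu)\|\leqslant\sup_i\|\pi(\mu*f_i)\|\leqslant\|\sigma(\mu)\|$ for every $\mu$.

Since $\Gamma$ is dense, restriction does not change intertwining operators. So it maps $\hat G$ injectively into $\hat\Gamma$, and both topologies are defined by weak containment. ∎

**(3.3) Remark.** For groups with property (T), the isolation of the trivial representation by a finite set is the subject of Shalom's work on finite Kazhdan sets [Sha99]. Corollary (3.2) describes the neighborhoods of every point of $\hat G$, and does not require property (T).

## 4 Imperfect groups

We now show that the behavior of the line (1.2) persists as soon as $\mathfrak g$ has an abelian quotient. The commutator subgroup may then still be dense, so that $G$ has no nontrivial continuous character; we use local characters instead.

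**(4.1) Theorem.** *For a connected Lie group $G$, the following are equivalent:*

(a) *$G$ is perfect.*

(b) *Every $f\in L^1(G)$ is $G$-approximable.*

(c) *$C_\lambda(G)\cap A_\lambda(G)\neq0$.*

(d) *On the set of states of $G$, the topologies of pointwise convergence and of uniform convergence on compact sets coincide.*

*Proof.* Theorem (3.1) says that (a) implies (b), and (b) implies (c) and (d) as in (2.5). By (2.1b) and (2.2), each of (c) and (d) implies (2.8) with $\Gamma=G$. So it suffices to contradict (2.8) when $G$ is not perfect.

Choose $\ell\in\mathfrak g^*$ vanishing on $[\mathfrak g,\mathfrak g]$, and $Z\in\mathfrak g$ with $\ell(Z)=1$. Then $\ell$ integrates to a local homomorphism into $\mathbf R$. That is, there are an open neighborhood $U$ of the identity and a continuous function $\theta$ on $UU^{-1}$ such that

$$\theta(hk^{-1})=\theta(h)-\theta(k)\quad(h,k\in U),\qquad\theta(\exp sZ)=s\quad(s\text{ small}).$$

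Let $\xi\in L^2(G)$ be a unit vector supported in $U$, and let $m_t$ be the state given by $e^{-it\theta}\xi$. If $h$ and $g^{-1}h$ both lie in $U$, then $\theta(h)-\theta(g^{-1}h)=\theta(g)$. Hence

$$m_t(g)=\begin{cases}e^{it\theta(g)}\,m_0(g)&\text{if }g\in UU^{-1},\\0&\text{otherwise.}\end{cases}\tag{4.2}$$

Given a finite set $F\subset UU^{-1}$ and an integer $n\geqslant1$, Dirichlet's approximation theorem provides $t=t(F,n)\geqslant n$ such that $|e^{it\theta(g)}-1|<1/n$ for all $g\in F$. The resulting net $m_{t(F,n)}$ converges to $m_0$ at every point of $G$.

On the other hand, the points $g_t=\exp(\pi Z/t)$ tend to the identity as $t\to\infty$, and (4.2) gives

$$|m_t(g_t)-m_0(g_t)|=2|m_0(g_t)|\longrightarrow2.$$

So the convergence is not uniform on any neighborhood of the identity. ∎

**(4.3) Remarks.** (a) For *sequences* of states, pointwise convergence on $G$ to a state is always uniform on compact sets, by dominated convergence and (A.2). This is Lévy's continuity theorem. Condition (4.1d) is its analogue for nets: it asks that finitely many values control a state on a given compact set.

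(b) The Theorem does not extend to all connected locally compact groups. In $K=\mathrm{SU}(2)^{\mathbf N}$ every element is a commutator. Yet for each finite $F\subset K$ there are indices $i\ne j$ such that $g_i$ is as close as we please to $g_j$ for all $g\in F$. The state $\frac12\operatorname{tr}(g_ig_j^{-1})$ is then close to $1$ on $F$, but has integral zero. So (2.8) fails, and $C_\lambda(K)\cap A_\lambda(K)=0$.

## 5 Irreducible representations and compact operators

Each term of the derived series of $G$ is an analytic subgroup, whose Lie algebra is the corresponding term of the derived series of $\mathfrak g$. We give each term its own Lie group topology; it need not be closed in $G$. The series stops at a perfect group $P$, the ***perfect core*** of $G$, which is trivial exactly when $G$ is solvable. We write $\mathcal K$ for the algebra of compact operators on the space $\mathcal H$ of a representation $\pi$.

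**(5.1) Definition.** A unit vector $\xi\in\mathcal H$ is ***finitely determined*** if, for every $\varepsilon>0$, there are a finite set $F\subset G$ and $\delta>0$ such that every unit vector $\eta$ with

$$|(\eta,\pi(g)\eta)-(\xi,\pi(g)\xi)|<\delta\qquad\forall\,g\in F\tag{5.2}$$

satisfies $|(\xi,\eta)|^2>1-\varepsilon$.

**(5.3) Theorem.** *For an irreducible representation $\pi$ of a connected Lie group $G$, the following are equivalent:*

(a) *$\pi_{|P}$ is irreducible.*

(b) *$A_\pi(G)$ contains $\mathcal K$.*

(c) *Every unit vector is finitely determined.*

(d) *Some unit vector is finitely determined.*

*If they fail, then $A_\pi(G)\cap\mathcal K=0$. Moreover, for every $\xi$, $F$ and $\delta$ there is then a unit vector $\eta$ that satisfies (5.2) and $|(\xi,\eta)|<\delta$.*

The main step is to descend from a group to its commutator subgroup. We do this by averaging over *all* characters of $G$, continuous or not.

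**(5.4) Proposition.** *Let $\pi$ be an irreducible representation of a connected Lie group $G$, and put $Q=[G,G]$. If $A_\pi(G)\supset\mathcal K$, then $\pi_{|Q}$ is irreducible and $A_\pi(Q)\supset\mathcal K$.*

*Proof.* Let $B$ be the full C\*-algebra of $G$ regarded as a discrete group, so that $\pi(B)=A_\pi(G)$. It has the closed ideals $N=\ker\pi$ and $I=\pi^{-1}(\mathcal K)$, and $I$ contains $N$ strictly. Let $Y$ be the compact group of all characters of the discrete group $G$. It acts on $B$ by the dual action $\alpha_\chi(g)=\chi(g)g$, and $\chi\mapsto\alpha_\chi(b)$ is norm continuous for each $b\in B$.

*Step 1: No ideal $\alpha_\chi^{-1}(I)$ is contained in $N$.* The set $\Sigma=\{\chi\in Y:\alpha_\chi(N)\subset N\}$ is a closed subsemigroup of a compact group, hence a subgroup. If $\alpha_\chi^{-1}(I)\subset N$, then $\chi^{-1}\in\Sigma$ because $N\subset I$. So $\chi\in\Sigma$, and we get $I\subset\alpha_\chi(N)\subset N$, which is false.

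*Step 2: $A_\pi(Q)$ contains a nonzero compact operator.* Fix a unit vector $\xi$, and let $e$ be the projection onto its line. By Step 1, $\pi(\alpha_\chi^{-1}(I))$ is a nonzero closed ideal of $A_\pi(G)$. It has nonzero product with the simple ideal $\mathcal K$, so it contains $\mathcal K$. We can therefore choose $a_\chi\in B$ with

$$0\leqslant a_\chi\leqslant1,\qquad\pi(a_\chi)=e,\qquad\alpha_\chi(a_\chi)\in I.$$

For all $\psi$ in some neighborhood of $\chi$, the image of $\alpha_\psi(a_\chi)$ in $B/I$ has norm less than $\frac12$. Cover $Y$ by finitely many such neighborhoods, belonging to $\chi_1,\dots,\chi_n$, and put

$$b=a_{\chi_1}\cdots a_{\chi_n},\qquad c=b^*b.$$

Then $0\leqslant c\leqslant1$ and $\pi(c)=e$. For every $\psi\in Y$, the image of $\alpha_\psi(c)$ in $B/I$ has norm at most $\frac14$. Applying the function $x\mapsto\max(2x-1,0)$ to $c$, we obtain $a\geqslant0$ such that

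$$\pi(a)=e,\qquad\alpha_\psi(a)\in I\quad\forall\,\psi\in Y.\tag{5.5}$$

Now consider the average $\bar a=\int_Y\alpha_\psi(a)\,d\psi$. Averaging fixes each $g\in Q$ and kills each $g\notin Q$, because characters separate the points of $G/Q$. So $\pi(\bar a)\in A_\pi(Q)$. By (5.5) this operator is compact. It is nonzero because the continuous function $\psi\mapsto(\xi,\pi(\alpha_\psi(a))\xi)$ is nonnegative and equals $1$ at the trivial character.

*Step 3: $\pi_{|Q}$ is irreducible.* The nonzero ideal $J=A_\pi(Q)\cap\mathcal K$ of $A_\pi(Q)$ is normalized by $\pi(G)$. As $\pi$ is irreducible, $J\mathcal H$ spans a dense subspace. It follows that $J$ and $\pi(Q)$ have the same commutant $M$. By (A.4a), $M$ is a product of full matrix algebras.

The group $G$ acts on $M$ by conjugation, strongly continuously, and fixes only the scalars. It permutes the minimal central projections. These are mutually orthogonal and $G$ is connected, so it fixes each of them. Hence $M$ is a single matrix algebra $M_k(\mathbf C)$.

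Since $Q$ acts trivially on $M$, the image of $G$ in $\mathrm{PU}(k)$ is connected and abelian. It therefore lies in a maximal torus, and so fixes a maximal abelian subalgebra of $M$ pointwise. This forces $k=1$.

Thus $A_\pi(Q)$ acts irreducibly and contains a nonzero compact operator. By (A.4b) it contains $\mathcal K$. ∎

*Proof of (5.3).* (b) ⇒ (a): Apply (5.4) successively to the terms of the derived series.

(a) ⇒ (b): By (A.5) the irreducible representation $\sigma=\pi_{|P}$ satisfies $\mathcal K\subset C_\sigma(P)$. By (3.1) we have $C_\sigma(P)\subset A_\sigma(P)\subset A_\pi(G)$.

(b) ⇒ (c): Let $e$ be the projection onto the line of $\xi$. Choose a finite sum $\sum_{g\in F}c_g\pi(g)$ at distance less than $\varepsilon/3$ from $e$, and then $\delta$ with $\delta\sum|c_g|\leqslant\varepsilon/3$. Then (5.2) gives $|(\eta,e\eta)-(\xi,e\xi)|<\varepsilon$, that is, $|(\xi,\eta)|^2>1-\varepsilon$.

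Clearly (c) implies (d). Finally, suppose that (b) fails. Then $A_\pi(G)\cap\mathcal K=0$ by (A.4b). So for each unit vector $\xi$, the formula $a+k\mapsto(\xi,a\xi)$ defines a state of the C\*-algebra $A_\pi(G)+\mathcal K$ that vanishes on $\mathcal K$. By (A.4c) it is a weak\* limit of vector states. Testing on the finitely many operators $\pi(g)$, $g\in F$, and on $e\in\mathcal K$, we obtain the last assertion of the Theorem. In particular (d) fails. ∎

## 6 Gaussian unitaries and Euclid's group

**(6.1) Example (one degree of freedom).** In $L^2(\mathbf R)$, the Weyl operators and the time evolution of the harmonic oscillator make up an irreducible representation of a solvable group. By (5.3), no nonzero compact operator is a norm limit of their linear combinations. The expectation values of any finite number of them in the vacuum can be reproduced, to any precision, by a vector nearly orthogonal to the vacuum.

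Adjoining the squeezing operators changes this completely. The group becomes the semidirect product of the metaplectic and Heisenberg groups, which is perfect. So *every compact operator is a norm limit of finite linear combinations of Gaussian unitaries*. Every pure state is then finitely determined, with no bound assumed on the energy of the competing vector $\eta$.

**(6.2) Example (several degrees of freedom).** In $L^2(\mathbf R^n)$ with $n\geqslant2$, squeezing is not needed. The semidirect product of $\mathrm{SU}(n)$ with the Heisenberg group is already perfect, because $\mathfrak{su}(n)$ is simple and acts irreducibly on $\mathbf C^n$. It acts irreducibly on $L^2(\mathbf R^n)$, so (5.3) applies.

**(6.3) Example (Euclid's group).** For $k>0$, the group of motions $x\mapsto Rx+c$ of $\mathbf R^n$, $R\in\mathrm{SO}(n)$, acts irreducibly in $L^2(\mathrm S^{n-1})$ by

$$(gf)(u)=e^{ik\langle u,c\rangle}f(R^{-1}u).$$

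For $n\geqslant3$ the group is perfect, and finite sums of these operators approximate every compact operator. For $n=2$ it is solvable, and they approximate none but zero.

**(6.4) Remark.** The two halves of (1.4) have different answers. The group $\mathrm{GL}^+(2,\mathbf R)=\mathbf R_{>0}\times\mathrm{SL}(2,\mathbf R)$ is not perfect, so $C_\lambda(G)\cap A_\lambda(G)=0$. Nevertheless each of its irreducible representations stays irreducible on $P=\mathrm{SL}(2,\mathbf R)$, and so satisfies (5.3b).

## Appendix: Multipliers, spectral gap, compact operators

**(A.1) Proposition.** *Let $u=(\alpha,\rho(\cdot)\beta)$ be a matrix coefficient of a representation $\rho$. Then*

$$\|u\mu\|_*\leqslant\|\alpha\|\,\|\beta\|\,\|\mu\|_*,\qquad\|\lambda(u\mu)\|\leqslant\|\alpha\|\,\|\beta\|\,\|\lambda(\mu)\|$$

*for every bounded measure $\mu$. In particular $\lambda(\mu)\mapsto\lambda(u\mu)$ extends to a bounded map $M_u$ on the norm closure of the set of operators $\lambda(\mu)$.*

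*Proof.* We have $\pi(u\mu)=(1\otimes\alpha)^*(\pi\otimes\rho)(\mu)(1\otimes\beta)$, where $1\otimes\beta$ denotes the map $\xi\mapsto\xi\otimes\beta$. This gives the first inequality. The second follows from Fell's absorption principle, which says that $\lambda\otimes\rho$ is a multiple of $\lambda$. ∎

**(A.2) Theorem (Raikov; [Dix77, 13.5.2]).** *On the set of states of $G$, the weak\* topology of $L^\infty(G)$ coincides with the topology of uniform convergence on compact sets.*

Let $\mu_0$ be a probability measure equivalent to Haar measure. A countable dense subgroup $\Gamma$ acts ***strongly ergodically*** on $G$ if $\mu_0(X_n)(1-\mu_0(X_n))\to0$ for every sequence of measurable sets such that $\mu_0(X_n\triangle\gamma X_n)\to0$ for all $\gamma\in\Gamma$. This does not depend on $\mu_0$.

**(A.3) Theorem ([BIS17, Theorem A and §1.3.2]).**

(a) *Let $\Gamma$ be a countable dense subgroup of a connected simple Lie group. Suppose that in some basis of the Lie algebra all the matrices $\operatorname{Ad}(\gamma)$, $\gamma\in\Gamma$, have algebraic entries. Then $\Gamma$ has local spectral gap.*

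(b) *A countable dense subgroup of a second countable locally compact group has local spectral gap if and only if it acts strongly ergodically.*

**(A.4) Theorem.** *Let $A$ be a C\*-algebra of operators on $\mathcal H$.*

(a) *If $A\subset\mathcal K$ and $A$ is nondegenerate, then its commutant is a product of finite-dimensional full matrix algebras* [Arv76, §1.4].

(b) *If $A$ is irreducible and $A\cap\mathcal K\ne0$, then $A\supset\mathcal K$* [Dix77, 4.1.10].

(c) *(Glimm.) If $1\in A$, then every state of $A$ that vanishes on $A\cap\mathcal K$ is a weak\* limit of vector states* [Dix77, 11.2.1].

**(A.5) Theorem.** *If $P$ is a perfect connected Lie group, then $C_\sigma(P)\supset\mathcal K$ for every irreducible representation $\sigma$ of $P$.*

*Proof.* By Ado's theorem the Lie algebra of $P$ is linear, and by Chevalley's theorem the derived algebra of a linear Lie algebra is algebraic. So $P$ is locally isomorphic to a real algebraic group. Such a connected Lie group is of type I [Dix69, Prop. 2.1]. The assertion now follows from Glimm's theorem [Dix77, 9.1]. ∎

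## References

[Arv76] W. Arveson, *An Invitation to C\*-Algebras*. Springer, 1976.

[Béd94] E. Bédos, On the C\*-algebra generated by the left regular representation of a locally compact group. *Proc. Amer. Math. Soc.* **120** (1994), 603–608.

[BI20] R. Boutonnet and A. Ioana, Local spectral gap in the group of Euclidean isometries. *Int. Math. Res. Not.* (2020). arXiv:1702.06323.

[BIS17] R. Boutonnet, A. Ioana and A. Salehi Golsefidy, Local spectral gap in simple Lie groups and applications. *Invent. Math.* **208** (2017), 715–802. arXiv:1503.06473.

[BV93] M. E. B. Bekka and A. Valette, On duals of Lie groups made discrete. *J. Reine Angew. Math.* **439** (1993), 1–10.

[Cho90] C. Chou, Almost periodic operators in VN(G). *Trans. Amer. Math. Soc.* **317** (1990), 229–253.

[CLR85] C. Chou, A. T.-M. Lau and J. Rosenblatt, Approximation of compact operators by sums of translations. *Illinois J. Math.* **29** (1985), 340–350.

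[CW77] R. R. Coifman and G. Weiss, *Transference Methods in Analysis*. Amer. Math. Soc., 1977.

[Dix69] J. Dixmier, Sur la représentation régulière d'un groupe localement compact connexe. *Ann. Sci. École Norm. Sup. (4)* **2** (1969), 423–436.

[Dix77] J. Dixmier, *C\*-Algebras*. North-Holland, 1977.

[Dri84] V. G. Drinfeld, Finitely additive measures on $S^2$ and $S^3$, invariant with respect to rotations. *Funct. Anal. Appl.* **18** (1984), 245–246.

[Mar82] G. A. Margulis, Finitely-additive invariant measures on Euclidean spaces. *Ergodic Theory Dynam. Systems* **2** (1982), 383–396.

[Sha99] Y. Shalom, Invariant measures for algebraic actions, Zariski dense subgroups and Kazhdan's property (T). *Trans. Amer. Math. Soc.* **351** (1999), 3387–3412.

[Sla72] J. Slawny, On factor representations and the C\*-algebra of canonical commutation relations. *Comm. Math. Phys.* **24** (1972), 151–170.
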